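\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=32mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\diag}{\operatorname{diag}}

\title[Non-Uniqueness in the Lotka--Volterra Predator--Prey Model]{On Non-Uniqueness and Oscillations in the Diffusive Lotka--Volterra Predator--Prey Model}
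\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the classical Lotka--Volterra predator--prey system with diffusion, constant coefficients and Dirichlet boundary conditions. On an interval it has at most one coexistence state, and it is a long-standing question whether the same is true in higher dimensions. We answer this question in the negative. In every dimension $n\ge2$, and for every ratio of the diffusion coefficients, we construct smooth bounded domains on which any prescribed number of stable coexistence states and of stable positive periodic solutions are present at the same time. The proof is based on a strong coupling limit of the kind that leads from a model for lipid rafts to the Ohta--Kawasaki equation. In this limit the prey turns into a non-local potential, through which the predator can be made to follow the dynamics of a competition system with an arbitrary positive interaction matrix.
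\end{abstract}

\keywords{predator--prey system, coexistence states, non-uniqueness, periodic solutions, singular limit, perforated domains}
\subjclass[2020]{35K57, 35J57, 35B10, 35B25, 92D25}

\maketitle

\section{Introduction}

The Lotka--Volterra system with logistic self-limitation is the basic model for a predator and its prey, and its diffusive version has been a test case for the theory of reaction-diffusion systems since the 1970s. With constant coefficients and no-flux boundary conditions its dynamics are simple: a Lyapunov functional shows that positive solutions converge to a constant equilibrium \cite{Le,MR}. If the exterior of the habitat is lethal, i.e.\ for Dirichlet boundary conditions, this argument is no longer available, and the system does not preserve an order either. Bifurcation and degree theory still give a complete answer to the question of when a positive steady state, called a coexistence state, exists. We refer to \cite{BB,Da1,Li}.

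Much less is known about the number of coexistence states and their stability. L\'opez-G\'omez and Pardo \cite{LP} proved uniqueness on an interval for all values of the parameters, and Dancer, L\'opez-G\'omez and Ortega \cite{DLO} treated radially symmetric states. On general domains there are results for restricted ranges of the parameters, see e.g.\ \cite{Ya}. Whether the coexistence state is always unique, and whether it attracts all positive solutions, has been asked repeatedly; see the discussions in \cite{DS,LM}. Multiplicity and Hopf bifurcation are known to occur once a saturating functional response is added to the model \cite{DL}. To our knowledge, neither two coexistence states nor a stable positive periodic solution have been found for the Lotka--Volterra nonlinearity itself.

We show in this paper that both questions have a negative answer in every dimension $n\geq2$. The number of stable coexistence states and of stable periodic solutions can be arbitrarily large, even for equal diffusion coefficients.

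The starting point is an idea from the analysis of phase separation on biological membranes by Abels and Kampmann \cite{AK}. Their model contains a coupling of strength $1/\delta$ between two concentrations. As $\delta\to0$ one concentration becomes a function of the other, but the deviation from this relation, divided by $\delta$, does not disappear. It survives in the non-local potential of an Ohta--Kawasaki equation. We apply the same procedure to the conversion rate $d$ of prey into predators. As $d\to\infty$ the prey density is frozen, while $d$ times its deviation survives as a screened Coulomb potential generated by the predator. Unlike the Ohta--Kawasaki equation, the limit problem is not variational, and this is what we exploit.

The mechanism has a simple ecological meaning. A predator population with spatial profile $e$ consumes prey in proportion to $e$, whereas its growth rate depends on the prey density averaged with the weight $e^2$. These two weights can be concentrated at different places. Two populations of the same predator in disjoint patches can therefore each deplete the prey where the other one needs it, so that whichever is established first excludes the other. On an interval, disjoint patches cannot be arranged in this way.

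Some further ingredients are borrowed as well. Finite-dimensional dynamics have been realised in parabolic equations by designing the kernel of the linearisation in \cite{FP,DP}, and Dancer and Pol\'a\v{c}ik \cite{DP} use the shape of the domain to remove spatial dependence from the equation. For competing species, Dancer \cite{Da2} obtained non-uniqueness by varying the domain. We pass from variable to constant coefficients by the homogenisation method of Cioranescu and Murat \cite{CM}, see also \cite{DM}.

\section{Problem Statement and Main Results}

Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary. We denote the densities of prey and predator by $u$ and $v$ and consider
\begin{equation}\label{eq:LV}
\begin{alignedat}{2}
\pd_t u&=\Delta u+u(a-u-cv)&\qquad&\text{in }\Omega\times(0,\infty),\\
\tau\pd_t v&=\Delta v+v(b+du-v)&&\text{in }\Omega\times(0,\infty),\\
u&=v=0&&\text{on }\pd\Omega\times(0,\infty)
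\end{alignedat}
\end{equation}
with constants $a,c,d,\tau>0$ and $b\in\R$. The general model with constant coefficients takes this form after rescaling, and $\tau$ is then the ratio of the two diffusion coefficients.

By an \emph{orbit} we mean either a steady state or the trajectory of a non-constant periodic solution, and we refer to these two cases as its \emph{type}. An orbit is \emph{positive} if $u,v>0$ in $\Omega$ at all times, so that coexistence states are the positive steady states. A steady state is \emph{stable} if the spectrum of the linearisation lies in the open left half plane. A periodic orbit is \emph{stable} if the Floquet multiplier $1$ is algebraically simple and all other multipliers lie in the open unit disc. Stable orbits attract all nearby solutions exponentially, see \cite[Theorems 5.1.1 and 8.2.3]{He}.

\begin{theorem}[Multiple Coexistence States and Sustained Oscillations]\label{thm:main}~\\
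Let $n\ge2$, let $D\subset\R^n$ be a bounded domain with smooth boundary, and let $c,\tau>0$ and $m_1,m_2\in\N$. Then there exist $a,d_0>0$ with the following property. For every $d\ge d_0$ and $b=a-1-d$ there is a domain $\Omega$ on which \eqref{eq:LV} has at least $m_1$ stable coexistence states and at least $m_2$ stable positive periodic orbits. The domain $\Omega$ is obtained by removing from $D$ finitely many disjoint closed balls contained in $D$, whose total volume can be taken arbitrarily small.
\end{theorem}

The proof is completed in Section \ref{sec:final}.

\begin{remark}
By \cite{LP}, the assumption $n\ge2$ is necessary. If $n\ge3$ and $D$ is a ball, then $\Omega$ is simply connected. The theorem does not decide whether uniqueness holds on convex domains or on simply connected planar domains, nor whether the coexistence state on an interval is always stable.
\end{remark}

From now on $n\ge2$, $D$, $c$ and $\tau$ are fixed. All functions are extended to $D$ by zero, and convergence of orbits refers to the Hausdorff distance in
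\[
X:=L^{2n}(D;\R^2).
\]
The holes in $\Omega$ will act like an additional mortality $\mu(x)$ which is the same for both species. We therefore first study
\begin{equation}\label{eq:het}
\begin{alignedat}{2}
\pd_t u&=\Delta u+u(a-\mu(x)-u-cv)&\qquad&\text{in }D\times(0,\infty),\\
\tau\pd_t v&=\Delta v+v(b-\mu(x)+du-v)&&\text{in }D\times(0,\infty)
\end{alignedat}
\end{equation}
with $u=v=0$ on $\pd D$. The function $\mu$ will be chosen such that the prey density in the absence of predators is close to a given function $\theta$ with a plateau.

Let $B$ be an open ball with $\overline B\subset D$, and let $\zeta_0\in C_c^\infty(D;[0,1])$ satisfy $\{\zeta_0=1\}=\overline B$. Let $\psi_D$ be a principal Dirichlet eigenfunction of $D$ with $0<\psi_D<1$. We set
\[
\theta:=\zeta_0+(1-\zeta_0)\psi_D,\qquad q:=\theta+\frac{\Delta\theta}{\theta},\qquad a:=3+\Big\lVert\frac{\Delta\theta}{\theta}\Big\rVert_{L^\infty(D)}.
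\]
Then $\theta=1$ on $\overline B$ and $0<\theta<1$ in $D\setminus\overline B$. Moreover, $\Delta\theta/\theta$ is smooth and constant near $\pd D$. The Dirichlet operator $P:=-\Delta+q$ satisfies $P\theta=\theta^2>0$ and is therefore positive definite. We write $G:=P^{-1}$.

The predator will be confined to a union of patches inside the plateau.

\begin{condition}\label{cond:patch}
The sets $K_1,\dots,K_N$ are domains with smooth boundaries whose closures are pairwise disjoint and contained in $B$. For each $i$, the function $e_i$ is the sum of a positive principal Dirichlet eigenfunction of $K_i$ and a non-negative function in $C_c^\infty(K_i)$.
\end{condition}

Under this condition we put $K:=\bigcup_iK_i$ and define the \emph{interaction matrix} $M$ by
\begin{equation}\label{eq:M}
M_{ij}:=\frac{\int_De_i^2\,Ge_j}{\int_De_i^2}.
\end{equation}
Although $G$ is symmetric, positivity of the entries is essentially the only constraint on $M$.

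\begin{proposition}[Realisation of Interaction Matrices]\label{prop:matrix}~\\
For every $N\in\N$, the interaction matrices of families $(K_i,e_i)_{i=1}^N$ satisfying Condition \ref{cond:patch} are dense in $(0,\infty)^{N\times N}$.
\end{proposition}

The proof can be found in Section \ref{sec:matrix}.

The function $\Delta e_i/e_i$ is smooth in $K_i$ and constant near $\pd K_i$. Let $A$ be the Dirichlet operator on $K$ which is given by $-\Delta+\Delta e_i/e_i$ on $K_i$. Since $Ae_i=0$ and $e_i>0$ in $K_i$, we have $A\ge0$ and $\ker A=\operatorname{span}\{e_1,\dots,e_N\}$. For $\eta>0$ we define the \emph{reduced model}
\begin{equation}\label{eq:red}
\begin{alignedat}{2}
\pd_t\varphi&=-P\varphi-V&\qquad&\text{in }D\times(0,\infty),\\
\tau\pd_tV&=-AV+(\eta+\varphi)V&&\text{in }K\times(0,\infty).
\end{alignedat}
\end{equation}
Its steady states solve the non-local equation $AV+V\,GV=\eta V$. For small $\eta$ it is governed by the competition system
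\begin{equation}\label{eq:comp}
\rho_i'=\rho_i\Big(1-\sum_{j=1}^NM_{ij}\rho_j\Big),\qquad i=1,\dots,N.
\end{equation}

\begin{proposition}[Stable Orbits of the Reduced Model]\label{prop:red}~\\
Assume Condition \ref{cond:patch} and let $\Or\subset[0,\infty)^N$ be a stable orbit of \eqref{eq:comp}. For all small $\eta>0$, system \eqref{eq:red} has a stable orbit $\Or_\eta$ of the same type on which $V\ge0$ and $V\not\equiv0$. As $\eta\to0$,
\[
\eta^{-1}\Or_\eta\to\Big\{(-GV,V):V=\sum_i\rho_ie_i,\ \rho\in\Or\Big\}.
\]
\end{proposition}

This will be proved in Section \ref{sec:eta}.

The reduced model arises from \eqref{eq:het} in the limit $d\to\infty$. For fixed $\eta$ we choose $W,\chi\in C_c^\infty(D)$ with
\[
W=\frac{\Delta e_i}{e_i}-\eta\ \text{ in }K_i,\qquad \chi\ge0,\qquad\chi=0\ \text{ on }\overline K,\qquad\chi>0\ \text{ on }\overline B\setminus\overline K,
\]
and we set
\begin{equation}\label{eq:mud}
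\theta_d:=\theta-\frac{\chi}{\sqrt d}-\frac Wd,\qquad \mu_d:=a-\theta_d+\frac{\Delta\theta_d}{\theta_d},\qquad b:=a-1-d.
\end{equation}
For large $d$ we have $\theta_d>0$ in $D$, $\mu_d\in C^\infty(\overline D)$ and $\mu_d\ge1$. The variables that remain of order one are
\begin{equation}\label{eq:scale}
\varphi:=d(u-\theta_d),\qquad V:=cd\,v.
\end{equation}

\begin{theorem}[Convergence to the Reduced Model]\label{thm:d}~\\
Let $\Or$ be a stable orbit of \eqref{eq:red} on which $V\ge0$ and $V\not\equiv0$. For all large $d$, system \eqref{eq:het} with $\mu=\mu_d$ and $b=a-1-d$ has a stable positive orbit of the same type. In the variables \eqref{eq:scale}, these orbits converge to $\Or$ as $d\to\infty$.
\end{theorem}

We prove Theorem \ref{thm:d} in Section \ref{sec:d}. The last step removes the spatial dependence of the coefficients.

\begin{proposition}[Passage to Constant Coefficients]\label{prop:holes}~\\
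Let $\mu\in C(\overline D)$ be positive. There are domains $\Omega_h$, $h>0$, each obtained by removing from $D$ finitely many disjoint closed balls contained in $D$, such that $\abs{D\setminus\Omega_h}\to0$ as $h\to0$ and the following holds. If $\Or$ is a stable positive orbit of \eqref{eq:het}, then for all small $h$ system \eqref{eq:LV} on $\Omega_h$, with the same constants, has a stable positive orbit $\Or_h$ of the same type, and $\Or_h\to\Or$.
\end{proposition}

The proof is given in Section \ref{sec:holes}.

\begin{remark}
If the last step is omitted, we obtain arbitrarily many stable coexistence states and periodic orbits for the heterogeneous model \eqref{eq:het} on \emph{every} smooth bounded domain $D$ in dimension $n\ge2$.
\end{remark}

\section{Persistence of Stable Orbits}

The three limits $\eta\to0$, $d\to\infty$ and $h\to0$ are singular, but they can all be handled by one lemma.

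\subsection{An Abstract Persistence Result}
Let $Y:=L^n(D;\R^2)\supset X$. We consider families $T\in C^1((0,\infty);\LL(Y,X))$ with $T(t+s)=T(t)T(s)$ and
\begin{equation}\label{eq:adm}
\begin{aligned}
\norm{T(t)}_{\LL(X)}+\norm{tT'(t)}_{\LL(X)}&\le C_0,\\
\norm{T(t)}_{\LL(Y,X)}+\norm{tT'(t)}_{\LL(Y,X)}&\le C_0(1+t^{-1/4})
\end{aligned}
\end{equation}
for all $t>0$. We do not require that $T(t)\to I$ as $t\to0$. Let $F\colon X\to Y$ be a continuous polynomial map of degree at most two. For $\xi\in X$, the equation
\begin{equation}\label{eq:mild}
z(t)=T(t)\xi+\int_0^tT(t-s)F(z(s))\,ds
\end{equation}
has a unique maximal solution which is continuous for $t>0$ and bounded near $t=0$, by the contraction mapping principle. We denote it by $\Phi(t,\xi)$. This is a local semiflow.

In this setting a steady state $z_0$ is called stable if $D_\xi\Phi(1,z_0)$ has spectral radius less than one. An orbit of period $p$ through $z_0$ is called stable if the operator induced by $D_\xi\Phi(p,z_0)$ on $X/\R\,\pd_t\Phi(p,z_0)$ has spectral radius less than one. For the equations of Section 2 these notions agree with the earlier ones, because regarding the functions as elements of $X$ only adds the point $0$ to the spectrum.

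\begin{lemma}\label{l:pers}
Let $(T_k,F_k)$ and $(T,F)$ be as above, with a common constant $C_0$, and let $\Phi_k$ and $\Phi$ be their semiflows. Assume that, as $k\to\infty$, the coefficients of $F_k$ converge in norm to those of $F$ and
\begin{equation}\label{eq:conv}
T_k\to T,\quad T_k'\to T'\qquad\text{in }\LL(Y,X),\text{ locally uniformly on }(0,\infty).
\end{equation}
Let $\Or$ be a stable orbit of $\Phi$ and $z_0\in\Or$. Then there is a neighbourhood $\mathcal U\subset X$ of $z_0$ such that, for all large $k$, $\Phi_k$ has a stable orbit $\Or_k$ of the same type which is the $\omega$-limit set of every $\xi\in\mathcal U$. Moreover, $\Or_k\to\Or$.
\end{lemma}

\begin{proof}
\textit{First Step: For every $\lambda_0>0$ we have $\Phi_k\to\Phi$ in $C^1$ on a neighbourhood of $(\lambda_0,z_0)$.}
As in \cite{An}, we turn the final time into a parameter. Let $Z$ be the Banach space of all $z\in C((0,1];X)$ with $\norm z_Z:=\sup_tt^{1/8}\norm{z(t)}_X<\infty$, and define
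\[
\mathcal T(\lambda,\xi,z)(t):=T(\lambda t)\xi+\int_0^t\lambda T(\lambda(t-s))F(z(s))\,ds.
\]
We define $\mathcal T_k$ in the same way. Then $z=\mathcal T(\lambda,\xi,z)$ holds if and only if $z(t)=\Phi(\lambda t,\xi)$ for $0<t\leq1$.

The map $\lambda\mapsto T(\lambda\,\cdot)$ is $C^1$ with values in $\LL(X,Z)$, and $T_k(\lambda\,\cdot)$ converges to it in $C^1$, locally uniformly in $\lambda>0$. Indeed, small $t$ are controlled by the first line of \eqref{eq:adm} and the weight $t^{1/8}$, and the remaining $t$ by the regularity of $T$ and \eqref{eq:conv}. By the second line of \eqref{eq:adm} and dominated convergence, the same statements hold for $\lambda\mapsto\lambda T(\lambda\,\cdot)$ with values in $L^2(0,1;\LL(Y,X))$. Furthermore, $F$ induces a continuous polynomial map $Z\to L^2(0,1;Y)$, and convolution is a bounded bilinear map
\[
L^2(0,1;\LL(Y,X))\times L^2(0,1;Y)\to C([0,1];X).
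\]
Hence $\mathcal T$ and $\mathcal T_k$ are $C^1$ maps into $Z$. They and their derivatives are uniformly continuous, and $\mathcal T_k\to\mathcal T$ in $C^1$, on bounded sets on which $\lambda$ stays away from zero.

At $(\lambda_0,z_0,\Phi(\lambda_0\,\cdot,z_0))$, the derivative $D_z\mathcal T$ is a Volterra operator whose kernel is bounded by $C(t-s)^{-1/4}$. Its norm is less than one if the norm of $Z$ is given the additional weight $e^{-\beta t}$ with $\beta$ large. Thus $\mathcal T$ and, for large $k$, $\mathcal T_k$ are contractions in $z$ on a fixed ball, for all $(\lambda,\xi)$ in a fixed neighbourhood of $(\lambda_0,z_0)$. Their fixed points are $C^1$ in $(\lambda,\xi)$ and converge in $C^1$. Evaluation at $t=1$ proves the claim.

\textit{Second Step: Steady states.}
We choose an equivalent norm on $X$ in which $D_\xi\Phi(1,z_0)$ has norm less than one. By the first step, $\Phi_k(1,\cdot)$ is a contraction of a fixed closed ball $\mathcal U$ around $z_0$ for large $k$, and its fixed points $z_k$ tend to $z_0$. For small $s>0$ the point $\Phi_k(s,z_k)=\Phi_k(1+s,z_k)$ is also a fixed point in $\mathcal U$, and so it equals $z_k$. Therefore $z_k$ is a steady state. It is stable and attracts $\mathcal U$.

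\textit{Third Step: Periodic orbits.}
Let $p$ be the period and $\dot z_0:=\pd_t\Phi(p,z_0)\ne0$. Since $1$ is an isolated simple eigenvalue of $D_\xi\Phi(p,z_0)$, there is $\ell\in X'$ with $\ell\circ D_\xi\Phi(p,z_0)=\ell$ and $\ell(\dot z_0)=1$. By the first step and the implicit function theorem, the equation $\ell(\Phi_k(\lambda,\xi)-z_0)=0$ has a solution $\lambda=\lambda_k(\xi)$ near $p$ for all $\xi$ in a fixed neighbourhood of $z_0$. The maps $\Psi_k(\xi):=\Phi_k(\lambda_k(\xi),\xi)$ converge in $C^1$ to the corresponding map $\Psi$ for $\Phi$. The operator
\[
D\Psi(z_0)=D_\xi\Phi(p,z_0)-\dot z_0\otimes\ell
\]
has spectral radius less than one. As before, $\Psi_k$ is thus a contraction of a fixed ball $\mathcal U$ in a suitable norm, with fixed points $z_k\to z_0$.

The trajectory $\Or_k$ of $z_k$ has period $p_k:=\lambda_k(z_k)\to p$. It is not constant, because $\dot z_k:=\pd_t\Phi_k(p_k,z_k)\to\dot z_0$, and it is the $\omega$-limit set of every point of $\mathcal U$. The operators $D\Psi_k(z_k)$ and $D_\xi\Phi_k(p_k,z_k)$ differ by an operator with range in $\R\dot z_k$ and induce the same operator on $X/\R\dot z_k$. Hence $\Or_k$ is stable. Finally, the first step shows that $\Phi_k(t,z_k)\to\Phi(t,z_0)$ uniformly for $t\in[p,3p]$, which yields $\Or_k\to\Or$.
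\end{proof}

\subsection{Convergence of Heat Semigroups}
For an open set $O\subset D$ and $0\le U\in L^\infty(D)$, let $H$ be the operator $-\Delta+U$ with form domain $H^1_0(O)$. We write
\[
R[O,U]:=(1+H)^{-1},\qquad E[O,U](t):=e^{-tH}.
\]
These operators act on functions on $D$ by restriction to $O$ and extension by zero.

\begin{lemma}\label{l:heat}
The families $E[O,U]$ satisfy the scalar version of \eqref{eq:adm} with a constant independent of $O$ and $U$. Suppose that
\begin{equation}\label{eq:res}
R[O_k,U_k]f_k\to R[O,U]f\ \text{ in }L^2(D)\qquad\text{whenever }f_k\rightharpoonup f\text{ in }L^2(D).
\end{equation}
Then $E[O_k,U_k]$ converges to $E[O,U]$ in the sense of \eqref{eq:conv}.
\end{lemma}

\begin{proof}
The kernel of $E=E[O,U]$ is non-negative and bounded by the heat kernel of $\R^n$. Hence $E(t)$ is a contraction on every $L^p$, and its norms from $L^n$ to $L^{2n}$ and to $L^\infty$ are at most $Ct^{-1/4}$ and $Ct^{-1/2}$. A symmetric sub-Markovian semigroup is analytic and contractive on $L^p$, $1<p<\infty$, in a sector that depends only on $p$, see \cite[Theorem 1.4.2]{Dav}. This gives $\norm{tE'(t)}_{\LL(L^p)}\le C_p$. Because $E'(t)=E(t/2)E'(t/2)$, the operator $tE'(t)$ obeys the same bounds from $L^n$ to $L^{2n}$ and $L^\infty$ as $E(t)$. This proves \eqref{eq:adm}.

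Since $R[O,U]$ is compact, \eqref{eq:res} implies $R[O_k,U_k]\to R[O,U]$ in $\LL(L^2(D))$. We have $E[O,U](t)=g(t,R[O,U])$, where $g(t,r):=e^{t-t/r}$ and $g(t,0):=0$. Both $g$ and $\pd_tg$ are continuous on $(0,\infty)\times[0,1]$. By the functional calculus, the semigroups and their time derivatives converge in $\LL(L^2(D))$, locally uniformly in $t>0$. Now \eqref{eq:conv} follows from $L^n(D)\subset L^2(D)$, the uniform bounds from $L^n$ to $L^\infty$, and the inequality $\norm f_{L^{2n}}\le\norm f_{L^2}^{1/n}\norm f_{L^\infty}^{1-1/n}$.
\end{proof}

\begin{remark}\label{rem:pos}
Systems \eqref{eq:LV}, \eqref{eq:het} and \eqref{eq:red} have the form \eqref{eq:mild} with $T$ composed of two such heat semigroups. Moving bounded linear terms between $T$ and $F$ does not change the semiflow. By the bound from $L^n$ to $L^\infty$, orbits are bounded in $L^\infty$, and solutions with bounded data are bounded in $L^\infty$ on compact intervals of existence. Each of $u$, $v$ and $V$ then solves a linear homogeneous parabolic equation with bounded coefficients and stays non-negative if it is so initially. Consequently, if one of these components is non-negative for some bounded $\xi\in\mathcal U$, then it is non-negative on the orbit $\Or_k$ in Lemma \ref{l:pers}.
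\end{remark}

\section{Stable Orbits for the Reduced Model}

\subsection{Realisation of Interaction Matrices}\label{sec:matrix}
Let $\Gamma$ be the Green's function of $P$. We use the following standard properties. The function $\Gamma$ is positive and continuous off the diagonal, and $\Gamma(x,y)\to\infty$ as $y\to x\in D$. It is bounded by $C\abs{x-y}^{2-n}$ if $n\ge3$ and by $C(1+\abs{\log\abs{x-y}})$ if $n=2$. In both cases
\begin{equation}\label{eq:green}
\Gamma(x,y)\le C\abs{x-y}^{3/2-n}\le C\abs{x'-y'}^{3/2-n},
\end{equation}
where $x=(x_1,x')\in\R\times\R^{n-1}$.

\begin{proof}[Proof of Proposition \ref{prop:matrix}]
Let $M^*\in(0,\infty)^{N\times N}$ be given.

\textit{First Step: Choice of the patches.}
We take $N^2$ disjoint closed balls in $B$ with centres $x_{ij}$, $1\le i,j\le N$. The function $\Gamma$ is bounded on pairs of points from different balls. For large $\Lambda$, the intermediate value theorem yields a point $y_{ij}\ne x_{ij}$ in the ball around $x_{ij}$ with $\Gamma(x_{ij},y_{ij})=\Lambda M^*_{ij}$. Therefore
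\begin{equation}\label{eq:points}
\frac1\Lambda\sum_{k,l=1}^N\Gamma(x_{ik},y_{lj})=M^*_{ij}+O(\Lambda^{-1}),
\end{equation}
and we fix $\Lambda$ so that the error is as small as we wish.

Since $n\ge2$, any finite ordered set of distinct points of $B$ can be mapped onto any other of the same size by a diffeomorphism of $B$ which is the identity near $\pd B$. Taking the images of $N$ separated balls, we find domains $K_i$ as in Condition \ref{cond:patch} with
\[
x_{i1},\dots,x_{iN},\ y_{1i},\dots,y_{Ni}\in K_i.
\]

\textit{Second Step: Choice of the profiles.}
Let $\delta>0$ be so small that the closed balls of radius $\delta$ around these $2N^2$ points are disjoint and lie in the respective patches. We choose non-negative $g\in C_c^\infty(B_\delta(0))$ and $\omega\in C_c^\infty(-1,1)$ with $\int g=1$, $g(0)>0$ and $\omega(0)>0$. For $\eps>0$ we define
\[
f_i(x):=\frac N\Lambda\sum_{l=1}^Ng(x-y_{li}),\qquad
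s_i(x):=\eps^{-3/4}\sum_{k=1}^Ng(x-x_{ik})\,\omega\Big(\frac{(x-x_{ik})_1}{\eps}\Big).
\]
We put $e_i:=f_i+s_i+\eps\psi_i$, where $\psi_i$ is a fixed positive principal eigenfunction of $K_i$. Then Condition \ref{cond:patch} holds.

The function $s_i$ is supported in $N$ slabs of width $2\eps$, and the right-hand side of \eqref{eq:green} is locally integrable with respect to $y'\in\R^{n-1}$. Hence $\norm{Gs_i}_{L^\infty}\le C\eps^{1/4}$, and so
\[
Ge_j\to Gf_j\qquad\text{uniformly in }D\text{ as }\eps\to0.
\]
On the other hand, $\int s_i^2\geq C^{-1}\eps^{-1/2}\to\infty$, and the $N$ summands of $s_i$ are translates of each other with disjoint supports. Thus the mass which the probability measure $e_i^2\,dx/\int e_i^2$ assigns to $B_\delta(x_{ik})$ tends to $1/N$ for each $k$.

It follows that every accumulation point of \eqref{eq:M} as $\eps\to0$ differs from the left-hand side of \eqref{eq:points} by at most $N^2\Lambda^{-1}$ times the largest oscillation of $\Gamma$ on the sets $B_\delta(x_{ik})\times B_\delta(y_{lj})$. This oscillation tends to zero with $\delta$. We conclude by choosing first $\delta$ and then $\eps$ small.
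\end{proof}

\subsection{The Limit Process $\eta\to0$}\label{sec:eta}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Let $S(t)$ be the analytic semigroup on $L^p(D)\times L^p(K)$, $p\in\{n,2n\}$, generated by
\[
(\varphi,V)\mapsto(-P\varphi-V,\,-\tau^{-1}AV).
\]
We let it act on $X$ and $Y$ by restricting the second component to $K$. Let $\Pi_0$ be the $L^2$-orthogonal projection onto $\ker A$. The generator is triangular and has compact resolvent. Its kernel is $\{(-GV,V):V\in\ker A\}$, and its spectrum on the invariant complement $\{\Pi_0V=0\}$ is negative. The associated projection is
\[
\Pi(\varphi,V)=(-G\Pi_0V,\Pi_0V).
\]
By analyticity and the Gagliardo--Nirenberg inequality, there is $\sigma>0$ such that
\begin{align*}
\norm{S(t)-\Pi}_{\LL(X)}+\norm{tS'(t)}_{\LL(X)}&\le Ce^{-\sigma t},\\
\norm{S(t)-\Pi}_{\LL(Y,X)}+\norm{tS'(t)}_{\LL(Y,X)}&\le Ct^{-1/4}e^{-\sigma t}.
\end{align*}

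We now divide both unknowns in \eqref{eq:red} by $\eta$ and use $\eta t/\tau$ as the new time. The system becomes \eqref{eq:mild} with
\[
T_\eta(t):=S(\tau t/\eta),\qquad F(\varphi,V):=(0,(1+\varphi)V).
\]
By the estimates above, $T_\eta$ satisfies \eqref{eq:adm} uniformly for $\eta\le1$, and it converges to the constant family $T(t)=\Pi$ in the sense of \eqref{eq:conv}.

For $t>0$, solutions of the limit problem have the form $(-GV,V)$ with $V=\sum_i\rho_ie_i$, and $\pd_tV=\Pi_0[(1-GV)V]$. Since the $e_i$ have disjoint supports, this equation reads
\[
\rho_i'\int_De_i^2=\rho_i\int_De_i^2\Big(1-\sum_j\rho_j\,Ge_j\Big),
\]
which is \eqref{eq:comp}. The limit semiflow is therefore the composition of $\Pi$ with the flow of \eqref{eq:comp}, and $\Or$ corresponds to one of its stable orbits. Lemma \ref{l:pers} provides $\Or_\eta$ and the convergence. Remark \ref{rem:pos} with $\xi=z_0$ shows that $V\ge0$ on $\Or_\eta$. Finally, the origin is an unstable steady state of \eqref{eq:comp}, so that $0\notin\Or$. Hence $V\not\equiv0$ at every point of $\Or_\eta$ if $\eta$ is small.
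\end{proof}

\subsection{A Competition System with Many Stable Orbits}
It is well known that competition systems can have limit cycles, see e.g.\ \cite{Ze}. We include an example which can be checked by hand.

\begin{lemma}\label{l:comp}
For $m_1,m_2\in\N$ and $N=m_1+4m_2$ there is a non-empty open set of matrices $M\in(0,\infty)^{N\times N}$ for which \eqref{eq:comp} has at least $m_1$ stable steady states and $m_2$ stable periodic orbits in $[0,\infty)^N$.
\end{lemma}

\begin{proof}
We first consider four species, with indices modulo $4$, and the matrix $M_{j,j+l}=\alpha_l$, where
\[
(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=\Big(\frac13-\frac\sigma2,\ \frac1{12},\ \frac13+\frac\sigma2,\ \frac14\Big)
\]
and $\abs\sigma$ is small. We write $\rho_j=1+x+\ii^jw+\ii^{-j}\overline w+(-1)^jy$ with $x,y\in\R$ and $w\in\mathbb C$, and we set $\lambda:=\sigma+\ii/6$. Then \eqref{eq:comp} becomes
\begin{align*}
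x'&=-x-x^2+2\sigma\abs w^2-\tfrac13y^2,\\
y'&=-\tfrac13y-\tfrac43xy+2\operatorname{Re}(\lambda w^2),\\
w'&=\lambda w-(1-\lambda)xw-\big(\tfrac13-\overline\lambda\big)y\overline w.
\end{align*}
For $\sigma=0$ the centre manifold is given by $x=O(\abs w^3)$ and $y=2\operatorname{Re}\big(\frac{1+\ii}4w^2\big)+O(\abs w^3)$. The equation for $w$ on this manifold has no quadratic terms, and the coefficient of $w\abs w^2$ is $-(\frac13+\frac\ii6)\frac{1+\ii}4$. Its real part is $-\frac1{24}<0$. Thus a non-degenerate supercritical Hopf bifurcation takes place \cite[Sections 3.5 and 5.2]{Ku}. We fix a small $\sigma>0$ and obtain a stable periodic orbit close to $(1,1,1,1)$.

Now let $M$ have $m_1$ diagonal blocks equal to the $1\times1$ matrix $(1)$ and $m_2$ diagonal blocks equal to the matrix above, and let all other entries be $4$. Each block has a stable orbit on which the sum of its components is at least $1/2$. Setting all other components to zero gives an orbit of the full system. The linearisation along it is block triangular, and each absent species has a growth rate of at most $1-4\cdot\frac12=-1$. Hence the orbit is stable.

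These $m_1+m_2$ disjoint orbits persist under small perturbations of $M$, and they attract neighbourhoods of the unperturbed orbits. They remain in $[0,\infty)^N$ because this set is closed and invariant.
\end{proof}

\section{Convergence to the Reduced Model as $d\to\infty$}\label{sec:d}

\begin{proof}[Proof of Theorem \ref{thm:d}]
By \eqref{eq:mud}, the pair $(\theta_d,0)$ is a steady state of \eqref{eq:het}, and
\[
b+d\theta_d=a-1-U_d-W,\qquad\text{where }U_d:=d(1-\theta)+\sqrt d\,\chi\ge0.
\]
In the variables \eqref{eq:scale}, system \eqref{eq:het} is therefore equivalent to
\begin{equation}\label{eq:scaled}
\begin{aligned}
\pd_t\varphi&=\Delta\varphi-\Big(\theta_d+\frac{\Delta\theta_d}{\theta_d}\Big)\varphi-\theta_dV-\frac1d\varphi(\varphi+V),\\
\tau\pd_tV&=\Delta V-U_dV+(a-1-\mu_d-W+\varphi)V-\frac1{cd}V^2
\end{aligned}
\end{equation}
in $D$, with Dirichlet boundary conditions. We regard this as \eqref{eq:mild} with
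\[
T_d(t):=\diag\big(E[D,0](t),\,E[D,U_d](t/\tau)\big)
\]
and with all remaining terms collected in $F_d$.

We claim that \eqref{eq:res} holds for $R[D,U_d]$ with limit $R[K,0]$. Let $f_d\rightharpoonup f$ in $L^2(D)$ along a sequence $d\to\infty$, and put $z_d:=R[D,U_d]f_d$. Testing with $z_d$ gives
\[
\int_D\abs{\nabla z_d}^2+(1+U_d)z_d^2\le C.
\]
Hence a subsequence converges to some $z$, weakly in $H^1_0(D)$ and strongly in $L^2(D)$. Since $U_d\to\infty$ pointwise in $D\setminus\overline K$, Fatou's lemma shows that $z=0$ almost everywhere in this set. As $\pd K$ is smooth, $z\in H^1_0(K)$. Since $U_d=0$ in $K$, test functions from $C_c^\infty(K)$ yield $z=R[K,0]f$. This proves the claim. By Lemma \ref{l:heat}, $T_d$ converges to $\diag(E[D,0](t),E[K,0](t/\tau))$ in the sense of \eqref{eq:conv}.

Next, $\theta_d\to\theta$ in $C^2(\overline D)$, and $\theta_d=\theta$ outside a fixed compact subset of $D$. The coefficients of $F_d$ thus converge uniformly to those of
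\[
F(\varphi,V):=\big(-q\varphi-\theta V,\ \tau^{-1}(a-1-\mu_\infty-W+\varphi)V\big),\qquad\mu_\infty:=a-\theta+\frac{\Delta\theta}\theta.
\]
For $t>0$, the second component of a solution of the limit problem vanishes outside $K$. In $K$ we have $\theta=1$, $\mu_\infty=a-1$ and $-\Delta+W=A-\eta$. Hence the limit problem is \eqref{eq:red}, and Lemma \ref{l:pers} yields stable orbits $\Or_d\to\Or$ of \eqref{eq:scaled} of the same type as $\Or$.

It remains to prove positivity. Since $V\ge0$ on $\Or$, the neighbourhood $\mathcal U$ contains a bounded pair $(\varphi_0,V_0)$ with $\varphi_0\in C_c^\infty(D)$ and $V_0\ge0$. For large $d$ the corresponding data $\theta_d+\varphi_0/d$ and $V_0/(cd)$ are non-negative. Remark \ref{rem:pos} shows that $u,v\ge0$ on $\Or_d$. Neither component vanishes identically at any time, because $u$ is close to $\theta$ and $\Or_d$ is close to $\Or$. The strong maximum principle gives $u,v>0$ in $D$.
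\end{proof}

\section{Constant Coefficients on Perforated Domains}

\subsection{The Limit Process $h\to0$}\label{sec:holes}
The construction of the holes and the verification of \eqref{eq:res} below follow \cite{CM,DM}. We give the short argument for completeness.

\begin{proof}[Proof of Proposition \ref{prop:holes}]
We consider those closed cubes $Q$ of a grid with mesh size $h$ which are contained in $D$. Let $x_Q$ be the centre of $Q$ and $B_Q:=B_{h/2}(x_Q)$. Since $n\ge2$, the capacity relative to $B_Q$ of a concentric closed ball increases continuously from $0$ to $\infty$ with its radius. Let $H_Q\subset B_Q$ be the concentric closed ball of capacity $\mu(x_Q)h^n$, and set
\[
\Omega_h:=D\setminus\bigcup_QH_Q.
\]
This is a connected open set with smooth boundary. Let $w_h$ be the continuous function which vanishes on each $H_Q$, is harmonic in each $B_Q\setminus H_Q$ and equals $1$ elsewhere. By the choice of $H_Q$ and Poincar\'e's inequality on $B_Q$,
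\[
\int_D\abs{\nabla w_h}^2=\sum_Q\mu(x_Q)h^n\le C,\qquad\abs{D\setminus\Omega_h}\le\int_D(1-w_h)^2\le Ch^2.
\]
In particular, $w_h\to1$ and $\nabla w_h\rightharpoonup0$ in $L^2(D)$.

The inner trace of the normal derivative of $w_h$ is constant on $\pd B_Q$, and its integral is $\mu(x_Q)h^n$. For $y\in H^1_0(\Omega_h)$, the mean values of $y$ over $\pd B_Q$ and over $Q$ differ by at most $Ch^{1-n/2}\norm{\nabla y}_{L^2(Q)}$, by the trace and Poincar\'e inequalities. Integration by parts and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{eq:strange}
\int_D\nabla w_h\cdot\nabla y=\sum_Q\frac{\mu(x_Q)h^n}{\abs{\pd B_Q}}\int_{\pd B_Q}y=\sum_Q\mu(x_Q)\int_Qy+O\big(h\norm{\nabla y}_{L^2(D)}\big).
\end{equation}

Let $f_h\rightharpoonup f$ in $L^2(D)$ and $z_h:=R[\Omega_h,0]f_h$. A subsequence of $z_h$ converges to some $z$, weakly in $H^1_0(D)$ and strongly in $L^2(D)$. For $\zeta\in C_c^\infty(D)$ we test with $w_h\zeta\in H_0^1(\Omega_h)$ and obtain
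\[
\int_Dw_h\nabla z_h\cdot\nabla\zeta+\int_D\nabla w_h\cdot\nabla(\zeta z_h)-\int_Dz_h\nabla w_h\cdot\nabla\zeta=\int_D(f_h-z_h)w_h\zeta.
\]
The second integral tends to $\int_D\mu z\zeta$ by \eqref{eq:strange}, and the third one tends to zero. Hence $z=R[D,\mu]f$, so that \eqref{eq:res} holds. By Lemma \ref{l:heat}, we can apply Lemma \ref{l:pers} with
\begin{align*}
T_h(t)&:=\diag\big(E[\Omega_h,0](t),\,E[\Omega_h,0](t/\tau)\big),\\
T(t)&:=\diag\big(E[D,\mu](t),\,E[D,\mu](t/\tau)\big)
\end{align*}
and the fixed nonlinearity $F(u,v):=\big(u(a-u-cv),\,\tau^{-1}v(b+du-v)\big)$. These data describe \eqref{eq:LV} on $\Omega_h$ and \eqref{eq:het} on $D$, respectively.

We obtain stable orbits $\Or_h\to\Or$ of the same type as $\Or$. They are bounded and hence consist of classical solutions. Remark \ref{rem:pos} with $\xi=z_0$ shows that they are non-negative. For small $h$ neither component vanishes identically at any time, and so $\Or_h$ is positive by the strong maximum principle.
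\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{l:comp} and Proposition \ref{prop:matrix}, there is a family $(K_i,e_i)$ satisfying Condition \ref{cond:patch} for which \eqref{eq:comp} has $m_1$ stable steady states and $m_2$ stable periodic orbits in $[0,\infty)^N$. We carry these finitely many orbits through the three limits. At each stage they are disjoint compact sets, so the approximating orbits are again disjoint.

First, Proposition \ref{prop:red} allows us to fix $\eta>0$ such that \eqref{eq:red} has $m_1$ stable steady states and $m_2$ stable periodic orbits with $V\ge0$ and $V\not\equiv0$. Next, Theorem \ref{thm:d} yields $d_0$ such that, for all $d\ge d_0$, we have $\mu_d\geq1$ and system \eqref{eq:het} with $\mu=\mu_d$ and $b=a-1-d$ has the same numbers of stable positive orbits of each type. Finally, for any such $d$ we apply Proposition \ref{prop:holes} with $\mu=\mu_d$ and take $\Omega=\Omega_h$ with $h$ sufficiently small.
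\end{proof}

\end{document}
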